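\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial\Omega}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title[Universal bounds with critical growth on the boundary]{Universal a priori bounds for quasilinear elliptic equations with critical growth on the boundary}
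\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35B33, 35J66, 35J92}
\keywords{A priori bounds, compactness of solutions, $p$-Laplacian, critical trace exponent, mean curvature}

\begin{document}

\begin{abstract}
We consider the nonnegative weak solutions of
\begin{equation}\tag{P}
\begin{aligned}
-\Delta_p u&=\cB(x,u,\nabla u)&&\text{in }\Omega,\\
|\nabla u|^{p-2}\nabla u\cdot\nu&=K(x)u^{p_*-1}&&\text{on }\bd,
\end{aligned}
\end{equation}
where $1<p<N$, $p_*$ is the critical trace exponent, $K>0$ and $\cB$ is of lower order. If $p\le\frac{N+1}{2}$ and $\bd$ has positive mean curvature, all solutions are bounded by one constant that depends only on the data. No bound on the energy is assumed. If $p>\frac{N+1}{2}$, such a bound fails in every smooth domain, but a universal energy bound and a Harnack inequality of Schoen type hold. The bounds come from a weighted integral estimate and Moser iteration, without blow-up analysis. They yield positive solutions of critical problems with convection.
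\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<N$ and a bounded domain $\Omega\subset\R^N$ with smooth boundary and outer unit normal $\nu$. We look for bounds, independent of the solution, for the nonnegative weak solutions of
\begin{equation}\label{problem}
\begin{aligned}
-\Delta_p u&=\cB(x,u,\nabla u)&&\text{in }\Omega,\\
|\nabla u|^{p-2}\nabla u\cdot\nu&=K(x)u^{p_*-1}-\beta(x)u^{p-1}&&\text{on }\bd.
\end{aligned}
\end{equation}
Here $p_*=\frac{(N-1)p}{N-p}$, and $\cB$, $K$, $\beta$ are described in hypotheses (H) of Section \ref{sec3}. The model is the Euler--Lagrange equation of the critical trace embedding,
\begin{equation}\label{model}
-\Delta_pu+\mu u^{p-1}=0\quad\text{in }\Omega,\qquad |\nabla u|^{p-2}\nabla u\cdot\nu=u^{p_*-1}\quad\text{on }\bd.
\end{equation}

Marino-Winkert \cite{MW} proved that each weak solution of a wide class of problems with critical growth, including \eqref{problem}, is bounded. As in the theorem of Trudinger \cite{T68} on the Yamabe equation, the bound depends on the solution. For the Yamabe equation, removing this dependence is Schoen's compactness problem. We treat the corresponding problem for \eqref{problem}, and find that the answer changes at $p=\frac{N+1}{2}$. For $\beta=0$ our results are the following.
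\begin{itemize}
\item If $p\le\frac{N+1}2$ and $\bd$ has positive mean curvature, then $\|u\|_\infty$ is bounded in terms of the data alone (Theorem \ref{main}(i)).
\item If $p>\frac{N+1}2$, then in every domain $\|u\|_{1,p}$ and $(\max u)(\min u)^{p-1}$ are bounded in terms of the data alone (Theorem \ref{main}(ii)).
\item If $p>\frac{N+1}2$, then in every domain \eqref{model} has an unbounded sequence of positive solutions with $\mu$ bounded (Theorem \ref{sharp}).
\end{itemize}
The coefficient $K$ is any positive $C^2$ function, and $\cB$ need not be variational. Degree theory therefore applies at the critical exponent, see Theorem \ref{existence}.

For $p=2$, compactness has been studied by blow-up analysis. On closed manifolds we mention Li-Zhu \cite{LZ} in dimension three, Druet \cite{D04} for potentials below the geometric one, and Khuri-Marques-Schoen \cite{KMS} for the Yamabe equation. Parts (i) and (ii) of our theorem are quasilinear boundary counterparts of results in \cite{D04} and \cite{LZ}, respectively. For the Yamabe problem with boundary see Han-Li \cite{HL}, Felli-Ould Ahmedou \cite{FO} and Almaraz \cite{Al}.

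For $p\ne2$ much less is available. Zhang \cite{Zha}, following Qin-Zhang \cite{QZ}, recently classified the positive entire solutions of
\[
-\Delta_pu=u^{\frac{Np}{N-p}-1}
\]
and proved an interior Harnack inequality of Schoen type. Le \cite{Le} extended this to anisotropic operators. For the trace equation in a half-space, Zhou \cite{Zho} classified the positive solutions of finite energy, and Yu-Zhou \cite{YZ} proved a subcritical Liouville theorem. In bounded domains, Fern\'andez Bonder-Saintier \cite{FS} used a point of positive mean curvature to obtain extremals of the trace embedding, and the number $\frac{N+1}{2}$ appears in their expansions. We know of no earlier bound for the set of all positive solutions of \eqref{model} when $p\neq2$.

Our proof uses a matrix field $E$ that vanishes on the extremals of the trace inequality in a half-space. This field and its divergence identity go back to Obata \cite{Ob} and Escobar \cite{Es} for $p=2$, and to Serrin-Zou \cite{SZ} for general $p$; see also \cite{CFR,Zho}. Powers of the associated function $P$ were used as weights by Ou \cite{Ou}. In these works the identity proves rigidity. Two further steps turn it into an a priori estimate. First, the second fundamental form in the boundary term can be replaced by its trace, with an error controlled by $E$. Second, the estimate survives multiplication by a small positive power of a truncation of $P$. This bounds a supercritical Lebesgue norm, which is what Moser iteration needs. No classification of entire solutions is used.

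Section \ref{sec2} collects the tools. Section \ref{sec3} contains the main theorem, its proof in four parts, and the application to existence. Section \ref{sec4} discusses the optimality of the assumptions.

\section{Preliminaries}\label{sec2}

We write $\|\cdot\|_r$, $\|\cdot\|_{r,\bd}$ and $\|\cdot\|_{1,r}$ for the norms of $L^r(\Omega)$, $L^r(\bd)$ and $W^{1,r}(\Omega)$, and we omit the volume and surface measures from integrals. Put
\[
p'=\frac p{p-1},\qquad p^*=\frac{Np}{N-p},\qquad \kappa=\frac{N-p}p,\qquad \alpha=\frac{N-p}{p-1}.
\]
Then $\kappa p^*=N$, $\kappa(p_*-p)=p-1$ and $(N-1)p'=N+\alpha$. Moreover, $\alpha<1$ if and only if $p>\frac{N+1}2$.

The second fundamental form of $\bd$ is $\II(Y,Z)=D_Y\nu\cdot Z$, and $H=\frac1{N-1}\tr\II$ is the mean curvature, so that $H=1$ for the unit ball. Let $d$ be the distance to $\bd$. We fix $\phi\in C^\infty(\cl)$, positive in $\Omega$ and equal to $d$ near $\bd$, and set $n=\nabla\phi$. Thus $n=-\nu$ on $\bd$. Functions on $\bd$ are extended to $\cl$ with the same regularity. For a vector field, $(DX)_{ij}=\partial_jX_i$, and matrices carry the Euclidean norm.

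Integrating $\dv(hn)$ and $\dv(h\phi n)$, and using $1\le|n|^2+Cd$, we get
\begin{equation}\label{hardy}
\ib h\le C\io(|\nabla h|+h),\qquad \io h\le C\io d\,(|\nabla h|+h)
\end{equation}
for $0\le h\in W^{1,1}(\Omega)$, with $C=C(\Omega)$.

We shall need the weak Harnack inequality up to the boundary.

\begin{proposition}\label{wh}
Let $\beta\in C^1(\cl)$, with $\beta=0$ if $p<2$. Let $0\le u\in C^1(\cl)$ satisfy, in the weak sense,
\[
-\Delta_pu\ge-b_1|\nabla u|^{p-1}-b_2u^{p-1}\ \text{ in }\Omega,\qquad |\nabla u|^{p-2}\nabla u\cdot\nu\ge-\beta u^{p-1}\ \text{ on }\bd.
\]
Then, for $0<s<N/\alpha$, $x\in\cl$ and $r\le r_0(\Omega)$,
\[
r^{-N}\int_{\Omega\cap B_r(x)}u^s\le C\inf_{\Omega\cap B_r(x)}u^s,\qquad \io u^s\le C\min_{\cl}u^s.
\]
The constants depend on $p,s,\Omega,\|\beta\|_{C^1},b_1,b_2$. The first one depends on $b_2$ only through an upper bound for $b_2r^p$.
\end{proposition}

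\begin{proof}
In the interior this is Trudinger \cite[Theorem 1.2]{T67}. The field $A=|\nabla u|^{p-2}\nabla u-\beta u^{p-1}n$ satisfies $A\cdot\nu\ge0$ on $\bd$ and
\[
A\cdot\nabla u\ge\tfrac12|\nabla u|^p-Cu^p,\qquad \max\{|A|,\dv A\}\le C|\nabla u|^{p-1}+Cu^{p-1},
\]
where $b_2$ enters only the last term of the bound for $\dv A$. After flattening the boundary, the even reflection of $u$ is therefore a supersolution to which the same theorem applies. A chain of balls gives the global inequality.
\end{proof}

A vector field is called tangential if its normal component vanishes on $\bd$. The next identity is of Reilly type.

\begin{proposition}\label{reilly}
Let $Y,Z\in W^{1,2}(\Omega;\R^N)$ be tangential, $g\in C^1(\cl)$ and $X=Y+gn$. Then
\[
\io\big[\tr(DX\,DZ)-\dv X\dv Z\big]=-\ib\big[\II(Y,Z)+Z\cdot\nabla g\big].
\]
\end{proposition}

\begin{proof}
For smooth data the integrand on the left is $\dv(D_ZX-Z\dv X)$, and $\nu\cdot D_ZX=D_Z(X\cdot\nu)-X\cdot D_Z\nu$ on $\bd$. This gives the formula. Smooth tangential fields are dense among tangential fields: write $Z=(Z-(Z\cdot n)n)+(Z\cdot n)n$, smooth $Z$ in the first term, and use $Z\cdot n\in W^{1,2}_0(\Omega)$ in the second.
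\end{proof}

Let $c_p=\min\{p-1,\frac1{p-1}\}$. If $A$ and $B$ are symmetric matrices, $A$ is positive definite, and all ratios of eigenvalues of $A$ are at least $c_p$, then
\begin{equation}\label{matrix}
\tr\big((AB)^2\big)\ge c_p|AB|^2.
\end{equation}
Indeed, in an eigenbasis of $A$ this reads $\sum\lambda_i\lambda_jB_{ij}^2\ge c_p\sum\lambda_i^2B_{ij}^2$. The differential of $\xi\mapsto(\eps+|\xi|^2)^{(p-2)/2}\xi$ is such a matrix $A$ whenever $\eps\geq0$ and $\eps+|\xi|>0$. The following regularity result adapts an argument of Cianchi-Maz'ya \cite{CM} to nonzero boundary data.

\begin{proposition}\label{reg}
Let $v,g\in C^1(\cl)$ and $X=|\nabla v|^{p-2}\nabla v$. If $\dv X\in L^\infty(\Omega)$ and $X\cdot\nu=-g$ on $\bd$, then $X\in W^{1,2}(\Omega;\R^N)$.
\end{proposition}

\begin{proof}
Take smooth $h_j\to v-\dv X$ in $L^2(\Omega)$ and $g_j\to g$ in $C^1(\cl)$. Let $v_j$ minimize
\[
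\io\Big[\tfrac1p\big(\tfrac1j+|\nabla z|^2\big)^{p/2}+\tfrac12z^2-h_jz\Big]+\ib g_jz
\]
over $W^{1,p}(\Omega)\cap L^2(\Omega)$. The function $v_j$ is bounded by the usual truncation argument, so it is smooth on $\cl$ by \cite[Theorem 2]{Li} and Schauder theory. Since $v$ is the unique minimizer of the limit functional, $v_j\to v$ weakly and the energies converge. Hence the convergence is strong, and $X_j=(\frac1j+|\nabla v_j|^2)^{(p-2)/2}\nabla v_j\to X$ in $L^1$.

The field $Y_j=X_j-g_jn$ is tangential, and $\dv X_j=v_j-h_j$ is bounded in $L^2$. Proposition \ref{reilly}, with $g=0$ and $Y=Z=Y_j$, gives $\io\tr((DY_j)^2)\le C+C\ib|Y_j|^2$. Since $DY_j-DX_j$ is bounded, \eqref{matrix} yields $\|DY_j\|_2^2\le C+C\ib|Y_j|^2$. Finally, $\ib|Y_j|^2\le\eta\|DY_j\|_2^2+C_\eta\|Y_j\|_1^2$ for every $\eta>0$. So $(X_j)$ is bounded in $W^{1,2}$.
\end{proof}

The last tool is the Moser iteration of \cite{MW}, with the constants traced.

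\begin{proposition}\label{moser}
Let $0<u\in C^1(\cl)$ with $M=\max u\ge1$ satisfy, in the weak sense,
\[
-\Delta_pu\le b|\nabla u|^{p-1}+bM^{p_*-p}u^{p-1},\qquad |\nabla u|^{p-2}\nabla u\cdot\nu\le bM^{p_*-p}u^{p-1}.
\]
Then $M^{s-p^*}\le C\io u^s$ for every $s>p^*$, where $C=C(p,s,b,\Omega)$.
\end{proposition}

\begin{proof}
Put $\eps=M^{-1/\kappa}\le1$, so that $M^{p_*-p}=\eps^{1-p}$. For $r\ge p$ we test with $u^{r-p+1}$ and apply \eqref{hardy} to $h=u^r$. Since $r-p+1\ge r/p$,
\[
\frac rp\io u^{r-p}|\nabla u|^p\le C\io u^{r-p}\big[u|\nabla u|^{p-1}+\eps^{1-p}u^p+r\eps^{1-p}u^{p-1}|\nabla u|\big].
\]
Young's inequality gives $\io u^{r-p}|\nabla u|^p\le C\eps^{-p}\io u^r$. By the Sobolev inequality, $\|u\|_{rp^*/p}\le(Cr/\eps)^{p/r}\|u\|_r$. We iterate with $r_j=s(p^*/p)^j$. As $\sum_{j\geq0} p/r_j=N/s$, we obtain $M^s\le C\eps^{-N}\io u^s$, and $\eps^{-N}=M^{p^*}$.
\end{proof}

\section{A priori bounds via weighted integral estimates}\label{sec3}

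Our hypotheses (H) are as follows.
\begin{enumerate}
\item[(H1)] $\cB:\Omega\times[0,\infty)\times\R^N\to\R$ is a Carath\'eodory function and, for some $b_1,b_2\ge0$ and $p\le q<p_*$,
\[
-b_1|\xi|^{p-1}-b_2s^{p-1}\le\cB(x,s,\xi)\le b_1|\xi|^{p-1}+b_2\big(s^{p-1}+s^{q-1}\big).
\]
\item[(H2)] $K\in C^2(\bd)$ is positive, $\beta\in C^1(\bd)$, and $\beta=0$ if $p<2$.
\end{enumerate}
For $p\le\frac{N+1}2$ we also use a curvature condition.
\begin{enumerate}
\item[(H3)] On $\bd$ we have $H>0$ if $p\ne2$, and $H>\frac{2}{N-2}\beta$ if $p=2$.
\end{enumerate}
A nonnegative $u\in W^{1,p}(\Omega)$ is a weak solution of \eqref{problem} if
\[
\io|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\io\cB(x,u,\nabla u)\varphi+\ib\big(Ku^{p_*-1}-\beta u^{p-1}\big)\varphi
\]
for all $\varphi\in W^{1,p}(\Omega)$. Constants will depend on $K$ and $\beta$ only through bounds for $1/\min K$, $\|K\|_{C^2}$, $\|\beta\|_{C^1}$ and, when it is assumed, the margin in (H3).

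\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a smooth bounded domain, let $1<p<N$, and assume (H1) and (H2).
\begin{enumerate}
\item[(i)] Let $p\le\frac{N+1}2$ and assume (H3). There is $\delta=\delta(p,\Omega,K,\beta)>0$ such that, if $b_1\le\delta$, every nonnegative weak solution of \eqref{problem} satisfies
\[
\|u\|_\infty\le M.
\]
\item[(ii)] Let $p>\frac{N+1}2$. Then every nonnegative weak solution of \eqref{problem} satisfies
\[
\|u\|_{1,p}\le M\qquad\text{and}\qquad \Big(\max_{\cl}u\Big)\Big(\min_{\cl}u\Big)^{p-1}\le M.
\]
\end{enumerate}
In both cases $M$ depends only on $p,q,b_1,b_2,\Omega,K$ and $\beta$.
\end{theorem}

\begin{proof}
Constants $c,C>0$ have the same dependence as $M$. Constants $c_0,C_0>0$ are in addition independent of $q,b_1,b_2$. Put $\tilde\beta=\kappa^{1-p}\beta$. Multiplying $u$ by a constant, which changes $K$ and $b_2$ but not $b_1$ or $\beta$, we may assume that
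\begin{equation}\label{norm}
K\ge1+|\tilde\beta|\quad\text{on }\bd.
\end{equation}
By \cite[Theorem 3.1]{MW} the solution is bounded, and so $u\in C^1(\cl)$ by Lieberman \cite[Theorem 2]{Li}. We may assume $u\not\equiv0$. Then $u>0$ on $\cl$ by Proposition \ref{wh}.

\medskip
{\bf Part I: $d^\kappa u\le C$ and $d\,|\nabla u|\le Cu$}

Testing with $\zeta^pu^{1-p}$, where $\zeta\geq0$ is smooth, and using the lower bound in (H1) and Young's inequality, we find
\begin{equation}\label{log}
\io\zeta^p|\nabla\log u|^p+\ib\zeta^pu^{p_*-p}\le C\io(|\nabla\zeta|^p+\zeta^p)+C\ib\zeta^p.
\end{equation}
Let $x\in\Omega$, $r=d(x)$, $h=\log^+(r^\kappa u)$, and let $y$ be a nearest boundary point. If $r$ is small, we take a cut-off $\zeta$ for $B_{2r}(y)$ in $B_{4r}(y)$. The right-hand side of \eqref{log} is then at most $Cr^{N-p}$. Since $\kappa(p_*-p)=p-1$, the mean of $r|\nabla h|$ over $\Omega\cap B_{2r}(y)$ and the mean of $h$ over $\bd\cap B_{2r}(y)$ are bounded by $C$. By Poincar\'e's inequality, so is the mean of $h$ over $B_r(x)$. If $r$ is not small, the same follows with $\zeta=1$.

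Hence $\tilde u=r^\kappa u(x+r\,\cdot)$ satisfies $\inf_{B_{1/2}}\tilde u\le C$. In $B_1$ it solves an equation of type (H1) with constants $C$. By the weak Harnack inequality, $\int_{B_{3/4}}\tilde u^s$ is bounded for each $s<N/\alpha$. As $q-p<p_*-p=p/\alpha$, the coefficient $\tilde u^{q-p}$ is bounded in $L^{s}(B_{3/4})$ for some $s>N/p$. Serrin's Harnack inequality \cite[Theorem 5]{Se} now gives $\sup_{B_{1/2}}\tilde u\le C\inf_{B_{1/2}}\tilde u\le C$. The interior gradient estimate \cite{To}, applied to $\tilde u/\tilde u(0)$, gives $|\nabla\tilde u(0)|\le C\tilde u(0)$. This proves Part I.

\medskip
{\bf Part II: A change of variables and a weight}

We set
\[
v=\kappa u^{-1/\kappa},\quad X=|\nabla v|^{p-2}\nabla v,\quad P=\frac{|\nabla v|^p}{p'v},\quad g=K-\tilde\beta v^{p-1}.
\]
Then $|\nabla u|^{p-2}\nabla u=-(\kappa u/v)^{p-1}X$, and \eqref{problem} becomes
\begin{equation}\label{eqv}
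\dv X=NP+f\quad\text{in }\Omega,\qquad X\cdot\nu=-g\quad\text{on }\bd,
\end{equation}
where $f=(v/\kappa u)^{p-1}\cB(x,u,\nabla u)$. By \eqref{norm},
\begin{equation}\label{Xbd}
|X|\ge1\quad\text{on }\bd\cap\{v\le1\}.
\end{equation}
Proposition \ref{reg} shows that $X\in W^{1,2}\cap C(\cl)$. This justifies all integrations by parts below and makes all integrals finite. Define
\[
E=DX-PI.
\]
Then, almost everywhere,
\begin{equation}\label{E}
\tr E=f,\qquad \nabla P=v^{-1}E^T\nabla v,\qquad \tr(E^2)\ge c_p|E|^2.
\end{equation}
The second formula follows by differentiating $P=|X|^{p'}/(p'v)$. For the third, $E=0$ a.e.\ on $\{X=0\}$. On $\{X\ne0\}$ we have $v\in W^{2,2}_{\rm loc}$ and $E=A(D^2v-PA^{-1})$ with $A$ as in \eqref{matrix}.

For $\gamma\in[0,1]$ we introduce
\begin{gather*}
m=\max\big\{|X|,v^{p-1},\tfrac12\big\},\qquad R=\frac{m^{1/(p-1)}}{v},\qquad Q=mR=\frac{m^{p'}}v,\\
w=v^{1-N}Q^\gamma,\qquad F=|E|+m+Q\,\mathbf 1_{\{m>|X|\}}.
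\end{gather*}
One may think of $1/R$ as the length scale of $u$ at a point. The constants in Parts II and III do not depend on $\gamma$. From the definitions and Part I,
\begin{equation}\label{basic}
R\ge\max\Big\{1,\frac{|\nabla v|}v,\frac{c_0}v\Big\},\quad 0\le Q-p'P\le F,\quad d\le Cv,\quad dQ\le Cm.
\end{equation}
On $\{m=|X|\}$ we have $Q=p'P$, so $m|\nabla\log Q|\le p'|E|$ a.e.\ by \eqref{E}. Elsewhere $Q$ equals $v^{p-1}$ or $2^{-p'}v^{-1}$, so $m|\nabla\log Q|\le pQ$. Thus
\begin{equation}\label{logQ}
m|\nabla\log Q|\le C_0F.
\end{equation}
The functions $m,R,w$ are products of powers of $v$ and $Q$. For any such product $h$, \eqref{basic} and \eqref{logQ} give
\begin{equation}\label{mono}
|\nabla h|+h\le C_0\,h\,\frac{Q+F}m,
\end{equation}
with $C_0$ depending also on a bound for the exponents. In particular, by \eqref{hardy},
\begin{equation}\label{trace}
\ib wm^{k+1}R^{-\tau}\le C\io wm^{k+1}R^{1-\tau}+C\io wm^kF\qquad(0\le k,\tau\le1).
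\end{equation}

Fix $\theta\in(0,1]$ with $\theta\le p-1-\kappa(q-p)$, and with $\theta\le p-2$ if $p>2$. By (H1), $|f|\le b_1|X|+Cv^{p-1}+Cv^{p-1-\kappa(q-p)}$. Since $v^\tau\le2mR^{-\tau}$ for $0\le\tau\le p-1$,
\begin{equation}\label{f}
|f|\le(b_1+CR^{-\theta})\,m.
\end{equation}

We shall work with the integrals
\[
\cE=\io w|E|^2,\quad \cF=\io wF^2,\quad \cG=\io wm^2R,\quad \cL=\io wm^2,\quad \cR=\io wmF.
\]
Note that $\cL\le\cR\le\sqrt{\cF\cL}$. We claim that
\begin{equation}\label{FE}
\cF\le C(\cE+\cL).
\end{equation}

Let $s=N+\gamma$ and $\chi=(1-|X|-v)^+$. By \eqref{Xbd}, $\chi=0$ on $\bd$. Where $\chi>0$ we have $X\cdot\nabla\chi\le-P|X|-p'vP+|E|$. Integrating $\dv(v^{-s}\chi^2X)$ and using $|f|\le\sqrt N|E|$, we obtain
\[
\io v^{-s}\chi P\big[(sp'-N)\chi+2|X|+2p'v\big]\le C\io v^{-s}\chi|E|.
\]
Since $\chi+|X|+v=1$ where $\chi>0$, it follows that
\begin{equation}\label{chi1}
\io v^{-s}\chi P\le C\io v^{-s}\chi|E|.
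\end{equation}
Next we apply the second inequality of \eqref{hardy} to $h=v^{-s-1}\chi^2$. We use $d\le Cv$, $|\nabla\chi|\le|E|+P+1$, and $|\nabla v|/v\le\eta/v+C_\eta P$ with $\eta$ small. This gives
\begin{equation}\label{chi2}
\io v^{-s-1}\chi^2\le C\io v^{-s}\chi\,(P+|E|+1).
\end{equation}
At each point one of $\chi,|X|,v$ is at least $\frac13$, so $1/v\le3\chi/v+C(P+1)$. Hence \eqref{chi1} and \eqref{chi2} yield $\io v^{-s-1}\chi\le C\io v^{-s}\chi(|E|+1)$. By the Cauchy--Schwarz inequality and $v^{1-s}\le Cw$,
\[
\io v^{-s-1}\chi\le C\io v^{1-s}(|E|+1)^2\le C(\cE+\cL).
\]
Where $m=\frac12$ and $v<\frac14$, we have $\chi\ge\frac14$ and $wQ^2\le Cv^{-s-1}$. On the rest of $\{m>|X|\}$ we have $Q\le Cm$. This proves \eqref{FE}.

\medskip
{\bf Part III: The weighted estimate}

Put
\[
a_1=2p-1-N+\gamma(p-1),\qquad a_2=2p-1+\gamma p,
\]
so that $wm^2R=v^{a_1}R^{a_2}$. We show that, in the situation of (i) or (ii), there is $\gamma_0>0$ depending only on the data such that
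\begin{equation}\label{key}
\cF+\io v^{a_1}R^{a_2}\le C\io v^{a_1}\qquad\text{for }0\le\gamma\le\gamma_0.
\end{equation}

The field $Y=X-gn$ is tangential, and $|Y|\le C_0m$. Also $|\nabla g|\le Cm$, because $v^{p-2}|\nabla v|\le mR^{2-p}$ and $\beta=0$ if $p<2$. We apply Proposition \ref{reilly} with $Z=wY$. Its left-hand side equals
\[
\io\big[\tr(E\,DZ)-((N-1)P+f)\dv Z\big].
\]
Here $-\io P\dv Z=\io\nabla P\cdot Z$, while \eqref{E} gives
\[
\tr(E\,DZ)=w\tr(E\,DY)+\gamma w\,\nabla\log Q\cdot EY-(N-1)\nabla P\cdot Z.
\]
The terms with $\nabla P$ cancel, and we are left with
\begin{equation}\label{identity}
\io w\big[\tr(E\,DY)+\gamma\nabla\log Q\cdot EY\big]+\cJ=\io f\dv(wY),
\end{equation}
where
\[
\cJ=\ib w\big[\II(Y,Y)+Y\cdot\nabla g\big].
\]
Since $DY=E+PI+O(m)$, we have
\[
\tr(E\,DY)\ge c_p|E|^2-Q|f|-CmF,\qquad |\dv(wY)|\le C_0wQ+CwF.
\]
We insert these bounds, \eqref{logQ} and \eqref{f} into \eqref{identity} and get
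\begin{equation}\label{start}
c_p\cE+\cJ\le C_0b_1\cG+C\io wm^2R^{1-\theta}+C\gamma\cF+C\cR.
\end{equation}
In both cases of the theorem we now deduce
\begin{equation}\label{goal}
\cE+\cG\le C\gamma\cF+C\cR.
\end{equation}

\medskip
{\bf Case III.1: (H3) holds and $b_1$ is small}

On $\bd$ let $W$ be the symmetric matrix with $W\nu=0$ that represents $\II$ on the tangent space if $p\ne2$, and $\II-\tilde\beta I$ if $p=2$. By (H3) it extends to a symmetric $C^1$ matrix field with $\tr W\ge c_0$ on $\cl$. Note that $|Wn|\le Cd$. Let $T$ be a $C^1$ extension of the tangential gradient of $K$. On $\bd$,
\[
Y\cdot\nabla g=T\cdot X-v^{p-1}Y\cdot\nabla\tilde\beta-(p-1)\tilde\beta v^{p-2}Y\cdot\nabla v.
\]
The second term is $O(m^2R^{1-p})$. The last one is zero if $p<2$, equals $-\tilde\beta|Y|^2$ if $p=2$, and is $O(m^2R^{2-p})$ if $p>2$. So, by \eqref{trace},
\begin{equation}\label{J1}
\cJ\ge\ib w\,(WX+T)\cdot X-C\io wm^2R^{1-\theta}-C\cR.
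\end{equation}

To evaluate the boundary integral, consider
\[
\Phi(x,\xi)=\big((W\xi+T)\cdot\xi\big)\,n-(\xi\cdot n)(W\xi+T).
\]
This field satisfies
\[
\Phi\cdot\xi=0,\qquad \dv_\xi\Phi=Wn\cdot\xi-(\tr W)\,\xi\cdot n,
\]
and $\Phi\cdot\nu=-(W\xi+T)\cdot\xi$ on $\bd$. In particular $\Phi(x,X)\cdot\nabla v=0$. Using $DX=PI+E$, \eqref{logQ} and $dP\le Cm$, we find
\[
\dv\big(w\,\Phi(x,X)\big)=-(\tr W)\,wP\,X\cdot n+O(wmF).
\]
Integration gives
\begin{equation}\label{J2}
\ib w\,(WX+T)\cdot X=\io(\tr W)\,wP\,X\cdot n+O(\cR).
\end{equation}

Next, $X\cdot\nabla v=p'vP$ and $|X\cdot\nabla P|\le p'P|E|$. Together with \eqref{eqv} and $(N-1)p'=N+\alpha$, this shows that
\[
\dv(wPX)=-\alpha wP^2+O(wQF).
\]
We multiply by $\phi\tr W$, which vanishes on $\bd$, and integrate by parts. Since $dQ\le Cm$ and $Q^2-(p'P)^2\le2QF$, we obtain
\begin{equation}\label{J3}
\io(\tr W)\,wP\,X\cdot n=\alpha\io\phi\,(\tr W)\,wP^2+O(\cR)\ge c_0\io d\,wQ^2-C\cR.
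\end{equation}
Finally, \eqref{hardy} and \eqref{mono} with $h=wmQ$ give
\begin{equation}\label{J4}
\cG\le C_0\io d\,wQ(Q+F)\le C_0\io d\,wQ^2+C\cR.
\end{equation}
Combining \eqref{J1}--\eqref{J4} with \eqref{start}, we arrive at
\[
c_p\cE+c_0\cG\le C_0b_1\cG+C\io wm^2R^{1-\theta}+C\gamma\cF+C\cR.
\]
We take $\delta=c_0/(2C_0)$. Since $R^{1-\theta}\le\eta R+C_\eta$ and $\cL\le\cR$, estimate \eqref{goal} follows for $b_1\le\delta$.

\medskip
{\bf Case III.2: $p>\frac{N+1}2$}

For $0<k\le1$, the formulas $DX=PI+E$ and \eqref{logQ} give
\[
\dv\big(w|X|^kX\big)=w|X|^k\big[(k-\alpha)P+O(F)\big].
\]
We integrate and use $X\cdot\nu=-K+\tilde\beta v^{p-1}$. As $|\tilde\beta|v^{p-1}\le CmR^{-1}$, the term with $\tilde\beta$ is controlled by \eqref{trace} with $\tau=1$. Hence
\begin{equation}\label{power}
(k-\alpha)\io w|X|^kP+\ib Kw|X|^k\le C\io wm^kF.
\end{equation}
Take $k=1>\alpha$. Since $mQ\le p'|X|P+mF$, we get $\cG\le C\cR$. By \eqref{trace}, also $|\cJ|\le C\ib wm^2\le C\cR$. Now \eqref{start} implies \eqref{goal}, for any $b_1$.

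\medskip
In both cases, \eqref{goal} and \eqref{FE} give $\cF+\cG\le C\gamma\cF+C\sqrt{\cF\cL}$. Thus $\cF+\cG\le C\cL$ if $\gamma\le\gamma_0$ and $\gamma_0$ is small. Since
\[
\cL=\io v^{a_1}R^{a_2-1}\le\eta\,\cG+C_\eta\io v^{a_1}
\]
for every $\eta>0$, we have proved \eqref{key}.

\medskip
{\bf Part IV: Conclusion}

If $\max u\ge1$, Proposition \ref{moser} applies to $u$. With $s=(N+\gamma)/\kappa$ it states that, for each fixed $\gamma>0$,
\begin{equation}\label{sup}
(\max u)^{\gamma/\kappa}\le C\io v^{-N-\gamma}.
\end{equation}
If $\max u<1$, the assertions on $\max u$ are trivial.

\medskip
{\bf Case IV.1: $p<\frac{N+1}2$}

Choose $\gamma\in(0,\gamma_0]$ with $a_1\le0$. Since $R\ge c_0/v$ and $a_1-a_2=-N-\gamma$, estimate \eqref{key} and Young's inequality give
\[
\io v^{-N-\gamma}\le C\io v^{a_1}\le\frac12\io v^{-N-\gamma}+C.
\]
By \eqref{sup}, $\max u\le C$.

\medskip
{\bf Case IV.2: $p=\frac{N+1}2$}

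For $\gamma=0$, estimate \eqref{key} reads $\io R^N\le C$. So $\|u\|_{p^*}\le C$ and $\|\nabla\log u\|_N\le C$, and $\log^+u$ is bounded in $W^{1,N}(\Omega)$. Trudinger's exponential inequality \cite{T67b} bounds $\io u^s$ for every finite $s$. Proposition \ref{moser} gives $\max u\le C$. This completes the proof of (i).

\medskip
{\bf Case IV.3: $p>\frac{N+1}2$}

Let $V=\max v$ and $z=v/V$. By \eqref{basic}, $V\ge c$. Now $a_1>0$, so \eqref{key} gives
\[
\cF\le CV^{a_1},\qquad \io z^{a_1}R^{a_2}\le C.
\]
We have $wm^{2\alpha}=v^{a_3}R^{a_4}$, where
\[
a_3=N+1-2p+\gamma(p-1),\qquad a_4=2(N-p)+\gamma p\in(0,a_2).
\]
By Young's inequality,
\[
z^{a_3}R^{a_4}\le z^{a_1}R^{a_2}+z^{-s},\qquad s=\frac{a_1a_4-a_2a_3}{a_2-a_4}.
\]
For $\gamma=0$ a computation gives
\[
s=\frac{(2p-1-N)(2N-1)}{4p-1-2N},\qquad \frac N{p'}-s=\frac{(N-p)(2N-2p+1)}{p\,(4p-1-2N)}>0.
\]
After decreasing $\gamma_0$ we therefore have $0<s/\kappa<N/\alpha$ for $\gamma\in\{0,\gamma_0\}$. Since $z^{-s}=(u/\min u)^{s/\kappa}$, Proposition \ref{wh} gives $\io z^{-s}\le C$. Hence $\io wm^{2\alpha}\le CV^{a_3}$. We now use \eqref{Xbd}, then \eqref{power} with $k=\alpha$, and the Cauchy--Schwarz inequality:
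\begin{equation}\label{bdry}
\ib v^{1-N-\gamma}\le C+C\io wm^\alpha F\le CV^{(a_1+a_3)/2}=CV^{\gamma(p-1)}.
\end{equation}

It remains to pass to the interior. Integrating $\dv(v^{1-N-\gamma}X)$ gives
\[
(\alpha+\gamma p')\io v^{1-N-\gamma}P=\ib v^{1-N-\gamma}g+\io v^{1-N-\gamma}f.
\]
Here $v^{1-N-\gamma}g\le C(v^{1-N-\gamma}+1)$ and $v|f|\le\eta(1+|\nabla v|^p)+C_\eta v^p$. Moreover, \eqref{hardy}, $d\le Cv$ and Young's inequality give
\[
\io v^{-N-\gamma}\le C\io v^{-N-\gamma}\big(|\nabla v|^p+v^p\big).
\]
We combine these estimates, with $\eta$ small, and absorb $\io v^{p-N-\gamma}$ by Young's inequality. In view of \eqref{bdry}, the result is
\[
\io v^{-N-\gamma}\big(1+|\nabla v|^p\big)\le CV^{\gamma(p-1)}.
\]
For $\gamma=0$ this says $\io(u^{p^*}+|\nabla u|^p)\le C$. For $\gamma=\gamma_0$, together with \eqref{sup} and $V=\kappa(\min u)^{-1/\kappa}$, it gives $\max u\le C(\min u)^{1-p}$. This proves (ii).
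\end{proof}

\begin{remark}
In case (i), \cite[Theorem 2]{Li} shows that the set of nonnegative solutions is compact in $C^1(\cl)$. Since $\delta$ does not depend on $b_2$, terms $\lambda s^{p-1-\tau}|\xi|^\tau$ with $0\le\tau<p-1$ are admissible in $\cB$ for every $\lambda\in\R$.
\end{remark}

With Theorem \ref{main} at hand, the degree argument that de Figueiredo-Lions-Nussbaum \cite{DLN} used for subcritical problems works at the critical exponent. We need a condition near $s=0$.
\begin{enumerate}
\item[(H4)] $\beta\ge0$, and there are $b_3,b_4,s_0>0$ such that $\cB(x,s,\xi)\le b_3|\xi|^{p-1}-b_4s^{p-1}$ for $0\le s\le s_0$.
\end{enumerate}
For instance, $\cB=-s^{p-1}+\lambda s^{p-1-\tau}|\xi|^\tau$ is allowed for all $\lambda\in\R$ and $0<\tau<p-1$.

\begin{theorem}\label{existence}
Under the assumptions of Theorem \ref{main}(i) and (H4), problem \eqref{problem} has a solution $u\in C^1(\cl)$ with $u>0$ on $\cl$.
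\end{theorem}

\begin{proof}
For $t\in[0,1]$, $\tau\ge0$ and $z\in C^1(\cl)$, let $\Gamma_{t,\tau}(z)$ be the solution $u$ of
\begin{align*}
-\Delta_pu+|u|^{p-2}u&=t\big[\cB(x,z^+,\nabla z)+(z^+)^{p-1}\big]+\tau\big[1+(z^+)^{p-1}\big],\\
|\nabla u|^{p-2}\nabla u\cdot\nu&=t\big[K(z^+)^{p_*-1}-\beta(z^+)^{p-1}\big].
\end{align*}
By strict monotonicity and \cite[Theorem 2]{Li}, $\Gamma$ is a continuous and compact map into $C^1(\cl)$.

We use the following observation twice. Suppose that $y\geq0$ is Lipschitz and
\[
\io y^{k-1}\big(k|\nabla y|^p+ay^p\big)\le b\io y^k|\nabla y|^{p-1}+\eta\ib y^{k+p-1},
\]
with $a>0$. If $k$ is large in terms of $a,b$, and then $\eta$ is small, Young's inequality and \eqref{hardy} force $y=0$. Testing with $(u^-)^k$ therefore shows that every fixed point is nonnegative. Testing with $u^k$ and using (H4) shows that $0$ is the only fixed point of $\Gamma_{t,0}$ in a small ball, uniformly in $t$. As $\Gamma_{0,0}=0$, the degree of $I-\Gamma_{1,0}$ on this ball is $1$.

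Now let $u\ne0$ be a fixed point of $\Gamma_{1,\tau}$. It is positive by Proposition \ref{wh}. Testing with $u^{1-p}$ as in \eqref{log} gives $\tau\io(1+u^{1-p})\le C$. So $\Gamma_{1,\tau_0}$ has no fixed point if $\tau_0$ is large. By Proposition \ref{wh}, $u\le C\min u$ on at least half of $\Omega$, and therefore $\tau(\min u)^{1-p}\le C$. Thus the added term $\tau(1+u^{1-p})u^{p-1}$ satisfies (H1) with a larger $b_2$, independent of $u$ and $\tau$. By Theorem \ref{main}(i) and \cite{Li}, all these fixed points lie in one ball of $C^1(\cl)$. Hence the degree of $I-\Gamma_{1,0}$ on a large ball is $0$, and $\Gamma_{1,0}$ has a nonzero fixed point.
\end{proof}

\section{Optimality of the assumptions}\label{sec4}

We first show that the range of $p$ in Theorem \ref{main}(i) cannot be enlarged in any domain.

\begin{theorem}\label{sharp}
Let $\frac{N+1}2<p<N$ and let $\Omega$ be a smooth bounded domain. There are a bounded sequence $\mu_j>0$ and positive solutions $u_j$ of \eqref{model} with $\mu=\mu_j$ such that $\|u_j\|_\infty\to\infty$.
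\end{theorem}

\begin{proof}
Let $S$ be the best constant in $S\|z\|_{L^{p_*}(\partial\R^N_+)}^p\le\|\nabla z\|^p_{L^p(\R^N_+)}$. By Nazaret \cite{Na} it is attained by the multiples of $U_\eps=\eps^{\alpha/p}|x+\eps e_N|^{-\alpha}$. We also use the concentration-compactness principle of Lions \cite{Lio}: if $z_j\rightharpoonup z$ in $W^{1,p}(\Omega)$ and $\ib|z_j|^{p_*}\to\ib|z|^{p_*}+\ell$, then
\begin{equation}\label{cc}
\liminf_{j\to\infty}\|\nabla z_j\|_p^p\ge\|\nabla z\|_p^p+S\ell^{p/p_*}.
\end{equation}

\medskip
{\bf Part I: A trace inequality with the constant $S$}

Following the method of Aubin-Li \cite{AL} and Druet \cite{D99}, we show that for some $A>0$,
\begin{equation}\label{best}
S\|z\|_{p_*,\bd}^p\le\|\nabla z\|_p^p+A\|z\|_p^p\quad\text{for all }z\in W^{1,p}(\Omega).
\end{equation}
Otherwise, for each $\mu\geq1$ the infimum $S_\mu$ of $\|\nabla z\|_p^p+\mu\|z\|_p^p$ over $\|z\|_{p_*,\bd}=1$ is less than $S$. By \eqref{cc} it is attained by a positive function $u$, which solves \eqref{model} with $S_\mu u^{p_*-1}$ on the boundary. Being $p$-subharmonic, $u$ has its maximum at a boundary point, which we take as the origin. Write $u(0)=\eps^{-\kappa}$ and let $\mu\to\infty$. By \eqref{hardy},
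\[
\|\nabla u\|_p^p+\mu\|u\|_p^p\le S\eps^{1-p}\ib u^p\le\|\nabla u\|_p^p+C(1+\eps^{-p})\|u\|_p^p.
\]
So $\eps\to0$ and $\mu\eps^p\le C$. By the estimates of \cite{Li}, a subsequence of $\eps^\kappa u(\eps\,\cdot)$ converges locally in $C^1$ to a function $U\geq 0$ on a half-space, with $U(0)=1$, $U\in L^{p^*}$ and $\nabla U\in L^p$. Its trace has $L^{p_*}$ norm $t\in(0,1]$. Testing the limit equation with $U$ gives $St^p\le\int|\nabla U|^p\le St^{p_*}$, so $t=1$. Consequently, for each $\eta>0$ there is $L$ such that, for large $\mu$,
\[
\int_{\bd\setminus B_{L\eps}}u^{p_*}\le\eta,\qquad D:=\io|x|^{1-p}u^p\ge c\eps.
\]

Test the equation with $\zeta^pu$, where $\zeta=(|x|^{1/p}-(L\eps)^{1/p})^+$. Since $|\nabla\zeta|^p\le|x|^{1-p}$, we get $\io\zeta^p|\nabla u|^p\le CD+C\ib\zeta^pu^{p_*}$. By the H\"older and trace inequalities,
\[
\ib\zeta^pu^{p_*}\le C\eta^{1-p/p_*}\Big(\io\zeta^p|\nabla u|^p+D\Big).
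\]
We fix $\eta$ small. As $|x|\le C(\zeta^p+\eps)$, it follows that
\[
\io|x||\nabla u|^p+\ib|x|u^{p_*}\le CD.
\]
Now flatten $\bd$ near $0$ by a chart with differential $I+O(|x|)$, and apply the half-space inequality to $u$ times a fixed cut-off. By the last estimate, $S\le\|\nabla u\|_p^p+CD$. Since $S_\mu<S$, we conclude that $\mu\|u\|_p^p\le CD$.

On the other hand, $\alpha<1$ allows us to choose $s$ with $\frac{Np}{N-p+1}<s<\frac N\alpha$. Let $r=\mu^{-1/p}$. H\"older's inequality and Proposition \ref{wh} give
\[
\int_{\Omega\cap B_r}|x|^{1-p}u^p\le Cr^{N+1-p}\inf_{\Omega\cap B_r}u^p\le Cr^{1-p}\|u\|_p^p.
\]
Thus $D\le Cr^{1-p}\|u\|_p^p$, and $\mu\le C\mu^{1-1/p}$. This contradiction proves \eqref{best}.

\medskip
{\bf Part II: Construction of the solutions}

For $\tau>0$ and $\|z\|_{p_*,\bd}\le1$ let
\[
I_\tau(z)=\|\nabla z\|_p^p+(A+1)\|z\|_p^p-\tau\|z\|_p^{p/2}+S\big(1-\|z\|_{p_*,\bd}^{p_*}\big)^{p/p_*}.
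\]
This functional is coercive. It is weakly lower semicontinuous by \eqref{cc} and the subadditivity of $t\mapsto t^{p/p_*}$. Small constants show that $\inf I_\tau<S=I_\tau(0)$, so there is a minimizer $u\ge0$ with $u\ne0$.

Suppose that $\ell=1-\|u\|^{p_*}_{p_*,\bd}>0$. Then $u$ solves a problem of the form \eqref{problem}, so it is continuous and positive on $\cl$. We lower the energy by attaching an extremal, in the spirit of Tarantello \cite{Ta}. Normalize $U_\eps$ by $\int_{\partial\R^N_+}U_\eps^{p_*}=\ell$, transfer it to $\Omega$ by a chart as above, and put $\rho=\eps^{1/p}$. For a large fixed $L$ we have $U_\eps<u$ outside the chart ball $B_{L\rho}$. Let $z=\max\{u,U_\eps\}$ in the chart and $z=u$ elsewhere. In the half-space, direct integration with $\alpha<1$ gives
\begin{gather*}
\int_{|x|>L\rho}|\nabla U_\eps|^p\ge c\rho^{N-p},\qquad \int_{|x|<L\rho}|x||\nabla U_\eps|^p\le C\rho^{N-p+1},\\
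\int_{|x|<L\rho}U_\eps^p\le C\rho^N,\qquad \int_{\partial\R^N_+}\big(|x|+\mathbf 1_{\{|x|>L\rho\}}\big)U_\eps^{p_*}\le C(\rho^p+\rho^{N-1}).
\end{gather*}
Since $p>N-p$, the last three quantities are $o(\rho^{N-p})$. So, for small $\eps$,
\begin{gather*}
\|\nabla z\|_p^p\le\|\nabla u\|_p^p+S\ell^{p/p_*}-\tfrac c2\rho^{N-p},\\
\|z\|_p=\|u\|_p+o(\rho^{N-p}),\qquad \|z\|_{p_*,\bd}=1+o(\rho^{N-p}).
\end{gather*}
Then $I_\tau(z/\|z\|_{p_*,\bd})<I_\tau(u)$, which is impossible.

Therefore $\|u\|_{p_*,\bd}=1$, and with a Lagrange multiplier $\lambda_\tau$,
\[
-\Delta_pu+\mu_\tau u^{p-1}=0,\qquad |\nabla u|^{p-2}\nabla u\cdot\nu=\lambda_\tau u^{p_*-1},
\]
where $\mu_\tau=A+1-\frac\tau2\|u\|_p^{-p/2}$. From $I_\tau(u)<S$ and \eqref{best} we get $\|u\|_p^p\le\tau^2$. Hence $\|\nabla u\|_p^p\to S$ and $\lambda_\tau=\|\nabla u\|_p^p+\mu_\tau\|u\|_p^p\to S$ as $\tau\to0$. Testing with $1$ shows that $0<\mu_\tau\le A+1$ for small $\tau$. Finally, $u\rightharpoonup0$, so $\|u\|_{p,\bd}\to0$ while $\|u\|_{p_*,\bd}=1$. Thus $\|u\|_\infty\to\infty$, and the functions $\lambda_\tau^{1/(p_*-p)}u$ are the required solutions.
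\end{proof}

Explicit functions show that other hypotheses of Theorem \ref{main} are needed as well.

\begin{example}\rm
\begin{enumerate}
\item[(i)] \emph{For $p=2$, equality in (H3) is not enough, and $b_1$ must be small.} In the unit ball, the functions
\[
u_y(x)=\Big(\frac{(N-2)(|y|^2-1)}{2|x-y|^2}\Big)^{\frac{N-2}2},\qquad |y|>1,
\]
form an unbounded family of solutions with $\cB=0$, $K=1$ and $\beta=\frac{N-2}2$. The functions $e^{(N-2)|x|^2/4}u_y$ solve one problem with $\beta=0$, $K$ constant and $|\cB|\le C(|\xi|+s)$.

\item[(ii)] \emph{For $p>2$, convexity cannot replace $H>0$.} Suppose that $\Omega\cap B_3=\R^N_+\cap B_3$. Let $\zeta\geq0$ be smooth, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. In the variables of \eqref{eqv} put
\[
r=|x+\eps e_N|,\qquad v=\int_0^r\big(t\zeta(t)/\eps\big)^{\frac1{p-1}}dt.
\]
Then $X=\zeta(r)(x+\eps e_N)/\eps$. We have $f=0$ for $r<1$ and $|f|\le Cv^{p-1}$ elsewhere. The boundary condition holds with $K=1$ and $\tilde\beta=(1-\zeta(r))v^{1-p}$, which tends to $0$ in $C^1$ as $\eps\to0$. But $v(0)=\eps/p'$, so $u(0)\to\infty$.

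\item[(iii)] \emph{The exponent $q=p_*$ is not allowed in (H1).} On the punctured unit ball take a positive radial $u_0$ that equals $|x|^{-\alpha}$ near $0$, with $|u_0'|^{p-2}u_0'$ smooth and $u_0'(1)>0$. In $B_\rho$ replace it by
\[
u=\rho^{-\alpha}\Big(1+\frac\alpha{p'}\big(1-|x/\rho|^{p'}\big)\Big).
\]
The resulting function is $C^1$, and $-\Delta_pu=N\alpha^{p-1}\rho^{-N}\le N\alpha^{p-1}u^{p_*-1}$ in $B_\rho$. Letting $\rho\to0$ violates the conclusions of both parts of Theorem \ref{main}. In particular, no universal bound holds in the whole class of problems treated in \cite{MW}.
\end{enumerate}
\end{example}

\end{document}
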